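\documentclass{llncs}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\MP}{\mathsf{MP}}
\newcommand{\Par}{\mathsf{Parity}}
\newcommand{\Mean}{\mathsf{MeanPayoff}}
\newcommand{\Attr}{\mathsf{Attr}}
\newcommand{\Grid}{\mathsf{Grid}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\Val}{\mathsf{Val}}

\begin{document}

\title{Synthesis from LTL Specifications with\\ Mean-Payoff Assumptions and Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bohy, Bruy\`ere, Filiot and Raskin proved that realizability of an LTL formula together with one mean-payoff threshold is 2ExpTime-complete. We determine exactly how far this bound extends to assume-guarantee specifications. The assumption is an LTL formula with $a$ mean-payoff thresholds, the guarantee is an LTL formula with $g$ mean-payoff thresholds, and strategies may use infinite memory. Realizability is 2ExpTime-complete if $ag\le 1$, 3ExpTime-hard if $ag=2$, and undecidable if $ag\ge3$. It is therefore in 2ExpTime if and only if $ag\le1$. The case $a=0$ is the multi-dimensional version of the original problem, for which the 2ExpTime bound was known only under finite memory. For $a=g=1$ we reduce to a game in which the system announces an exchange rate between the two weights. The lower bounds come from a geometric game. Decidability for $ag=2$ is left open.
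\end{abstract}

\section{Introduction}

LTL describes which behaviors of a reactive system are correct, and mean-payoff objectives describe how well the system must perform in the long run. Bohy, Bruy\`ere, Filiot and Raskin~\cite{BBFR} combined the two. Their main theorem says that adding one mean-payoff threshold to an LTL formula keeps realizability 2ExpTime-complete. Two extensions are natural. A system usually has several performance measures, and it can usually meet its targets only if the environment limits the average load.

\begin{example}\label{ex}
A server must answer each request within two steps: $\Box(\mathit{req}\to\mathsf X(\mathit{ans}\vee\mathsf X\,\mathit{ans}))$. Answers are expensive, so their long-run frequency should be at most $1/4$. This is unrealizable, because a client who always requests forces frequency $1/2$. It becomes realizable under the assumption that requests have frequency at most $1/4$. This assumption is itself a mean-payoff condition, and it allows arbitrarily long bursts.
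\end{example}

\paragraph{{\bf Contributions}}
In Section~\ref{sec:problem} we define specifications with $a$ mean-payoff assumptions and $g$ mean-payoff guarantees. Our main result, Theorem~\ref{thm:main}, shows that their realizability problem is in 2ExpTime exactly when $ag\le1$.

Section~\ref{sec:upper} proves the upper bound. A recursion on priorities removes the LTL assumption. Together with known results on mean-payoff games, this settles $a=0$ and $g=0$ in every dimension. For $a=g=1$, the system maintains a linear inequality between the two accumulated weights. Its slope is an exchange rate, which the system may lower at once but can raise only gradually. We capture this by a finite game of pseudo-polynomial size.

Section~\ref{sec:lower} proves the lower bounds. When $a,g\ge1$, the weights can represent a point of $\mathbb R^{a+g-1}$ that the system moves and the environment tests. In the plane we build an exponentially fine grid and use it as a clock for a numerical computation, which gives 3ExpTime-hardness. In three dimensions we simulate two-counter machines. We do not know whether the case $ag=2$ is decidable.

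\paragraph{{\bf Related works}}
The main theorem of~\cite{BBFR} is the case $a=0$, $g=1$ without an LTL assumption. In several dimensions, \cite{BBFR} gives a co-N2ExpTime bound for finite-memory strategies. Najib~\cite{Najib} obtains 2ExpTime under finite memory, even for an extension of ATL$^*$, from the energy parity algorithm of~\cite{CJLS}. He lists the multi-dimensional case with arbitrary strategies as open.

Games with conjunctions of mean-payoff conditions and no temporal part are solved in~\cite{VCDHRR,CV}. Velner~\cite{Velner} proved that games with arbitrary Boolean combinations are undecidable, using at least eight dimensions. Our lower bounds adopt his cycle of reset, simulation and challenge.

The recursion on priorities follows Zielonka~\cite{Zielonka} and its adaptation to mean-payoff parity games~\cite{CHJ}. Games in which slopes or half-spaces are part of the position appear in~\cite{HLMT,CJLS}. The grid is inspired by the value functions with exponentially many pieces in~\cite{FIS}. The computation that it clocks is a variant of one in~\cite{BKNPS}, with the stack encoding of~\cite{SS}. Testing powers of $2$ and $3$ by a challenge is familiar from timed games~\cite{BBM}.

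\section{Problem statement}\label{sec:problem}

\subsection{Preliminaries}

\paragraph{LTL realizability --}
Let $P=I\uplus O$ be a finite set of signals. At each step Player~$O$ (the system) chooses a subset of $O$, and then Player~$I$ (the environment) chooses a subset of $I$. This produces a word $u\in(2^P)^\omega$. Strategies are arbitrary functions of the history. A property is \emph{realizable} if Player~$O$ has a strategy all of whose outcomes satisfy it. LTL realizability is 2ExpTime-complete~\cite{PR,Rosner}. An LTL formula of size $k$ can be translated into a deterministic parity automaton with $2^{2^{O(k\log k)}}$ states and $2^{O(k)}$ priorities (see~\cite{BBFR}).

\paragraph{Weights --}
A weight function $w$ of dimension $m$ maps the literals over $P$ to $\mathbb Z^m$. The weight of a letter is the sum of the weights of the literals it satisfies. We write $\MP_w(u)$ for the componentwise lower limit of the average weight of the first $t$ letters of $u$.

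\subsection{Synthesis with mean-payoff assumptions}

A \emph{specification of type $(a,g)$} consists of LTL formulas $\phi_A,\phi_G$, weight functions $w_A,w_G$ of dimensions $a,g\ge0$, and thresholds $\nu_A\in\mathbb Q^a$, $\nu_G\in\mathbb Q^g$. Numbers are written in binary. A word $u$ satisfies the specification if
\[
\bigl(u\models\phi_A\ \text{ and }\ \MP_{w_A}(u)\ge\nu_A\bigr)\ \Longrightarrow\
\bigl(u\models\phi_G\ \text{ and }\ \MP_{w_G}(u)\ge\nu_G\bigr).
\]
Vector inequalities are componentwise, and hold trivially in dimension $0$. Example~\ref{ex} has type $(1,1)$, with $w_A(\mathit{req})=w_G(\mathit{ans})=-1$, all other weights $0$, and $\nu_A=\nu_G=-1/4$.

\section{Computational complexity of the realizability problem}\label{sec:upper}

\begin{theorem}\label{thm:main}
The realizability problem for specifications of type $(a,g)$ is
\begin{enumerate}
\item 2ExpTime-complete if $ag\le1$, also when $a$ and $g$ are part of the input;
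\item 3ExpTime-hard if $ag=2$;
\item undecidable if $ag\ge3$.
\end{enumerate}
In particular, it is in 2ExpTime if and only if $ag\le1$.
\end{theorem}

The last sentence follows from the three items by the time hierarchy theorem. This section proves item~1.

\subsection{Game graphs}

A game graph has a finite set of states divided between Players~1 and~2, and every state has an outgoing edge. A play $\rho$ is an infinite path, and $\rho(t)$ is its prefix with $t$ edges. A cycle is \emph{recurrent} in $\rho$ if each of its edges occurs infinitely often. We often use that a path in a graph with $n$ states decomposes into simple cycles and at most $n$ further edges.

The attractor $\Attr_i(X)$ is the set of states from which Player~$i$ can force a visit to $X$. Its complement is a subgame that Player~$i$ cannot leave.

\paragraph{Objectives --}
For a priority function $\alpha$ on states, $\Par(\alpha)$ is the set of plays whose least priority seen infinitely often is even. For integer vectors $w$ on edges, $w(\pi)$ is the total weight of the path $\pi$, and $\Mean(w)$ is the set of plays with $\liminf_t w(\rho(t))/t\ge0$. Boolean combinations of these objectives are prefix-independent and determined~\cite{Martin}. We let $n$, $d$ and $W\ge2$ bound the number of states, the number of priorities and the absolute weights.

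\begin{theorem}[\cite{CV,VCDHRR,Kop}]\label{thm:known}
Let $w$ have dimension $m\ge1$.
\begin{enumerate}
\item The winning states for $\Mean(w)$ can be computed in time $(mnW)^{O(m^2)}$.
\item From these states, for every $k\ge1$, a finite-memory strategy ensures mean payoff at least $-1/k$ in all dimensions.
\item Against $\Par(\alpha)\cap\Mean(w)$, the opponent has a memoryless strategy that wins from all of his winning states.
\end{enumerate}
\end{theorem}

Item~3 is Kopczy\'nski's theorem~\cite{Kop} on the opponent of a prefix-independent objective that is closed under interleaving two infinite sequences. Both $\Par(\alpha)$ and $\Mean(w)$ have this closure property, hence so does their intersection.

\begin{lemma}\label{lem:cycles}
Let $\tau$ be a strategy as in item~3, and let $\rho\in\Par(\alpha)$ be an outcome of $\tau$ from a state where it wins. Then no convex combination of the mean weights of recurrent simple cycles of $\rho$ is $\ge0$.
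\end{lemma}

\begin{proof}
Otherwise some rational combination is $\ge0$. So $\sum_Cc_C\,w(C)\ge0$ for natural numbers $c_C$ that are not all zero. The recurrent edges form a strongly connected graph. Follow $\rho$ into it. Then, for $k=1,2,\dots$, traverse a fixed closed path through all its edges, inserting $kc_C$ copies of each cycle $C$. This play is an outcome of $\tau$ in $\Par(\alpha)$. During the $k$th traversal its length is $\Theta(k^2)$ and its weight is at least $-O(k)$. So it is in $\Mean(w)$, a contradiction.
\qed\end{proof}

\paragraph{Steady strategies --}
Fix a weight function $q$. The \emph{deficit} of a finite path $\pi$ is the least $x\ge0$ such that $q(\pi)\ge-x$ in all dimensions. Its \emph{drawdown} is the largest deficit of an infix. We call either quantity a \emph{loss}. Both are subadditive under concatenation.

A set of paths is \emph{steady} if there is one nondecreasing function $f(t)=o(t)$ that bounds the loss of all their prefixes of length $t$. A strategy is steady if its set of outcomes is. Plays in a steady set belong to $\Mean(q)$, and finite unions of steady sets are steady.

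\begin{lemma}\label{lem:concat}
Let $\mathcal P$ be steady and let $c$ be a constant. The paths whose prefix of length $t$ is, for every $t$, a concatenation of at most $c(1+\sqrt t)$ prefixes of paths of $\mathcal P$ form a steady set.
\end{lemma}

\begin{proof}
For every $\epsilon>0$ there is $C_\epsilon$ with $f(t)\le\epsilon t+C_\epsilon$ for all $t$. The loss at time $t$ is thus at most $\inf_\epsilon\bigl(\epsilon t+cC_\epsilon(1+\sqrt t)\bigr)=o(t)$.
\qed\end{proof}

\subsection{Removing the qualitative assumption}

An \emph{assume-guarantee game} has priority functions $\alpha,\gamma$ and weight functions $q,p$ of dimensions $a,g$. We require that every play belongs to $\Par(\alpha)\cup\Par(\gamma)$. The objective of Player~2 is $\Par(\alpha)\cap\Omega$, where
\[
\Omega=\Mean(q)\setminus\bigl(\Par(\gamma)\cap\Mean(p)\bigr).
\]

Fix one of the two losses for $q$. Player~2 \emph{dominates} a subgame $H$ if there are $\epsilon>0$ and a steady set $\mathcal P$ with the following property. From every state of $H$ and for every $x\in\mathbb N$, he has a strategy in $H$ each of whose outcomes
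\begin{itemize}
\item has a prefix $\pi\in\mathcal P$ with $p_i(\pi)\le-x-\epsilon|\pi|$ for some $i$, or
\item belongs to $\mathcal P$ and violates $\Par(\gamma)$.
\end{itemize}
A \emph{core procedure} takes a nonempty subgame $H$. It either returns a state from which Player~1 wins against $\Omega$ in $H$, or correctly reports that Player~2 dominates $H$.

\begin{proposition}\label{prop:rec}
An assume-guarantee game can be solved with $n^{O(d)}$ attractor computations and calls to a core procedure. Moreover, if a core procedure exists, Player~2 has a steady winning strategy from each of his winning states.
\end{proposition}

\begin{proof}
We solve a nonempty subgame $H$ recursively. It suffices to find a nonempty set $X$ of states from which some Player~$i$ wins in $H$, steadily if $i=2$. We then solve $H\setminus\Attr_i(X)$. The winners there are the winners in $H$, since only the opponent of Player~$i$ can leave this subgame, and he loses if he does. Steadiness is preserved, because at most three pieces of plays are concatenated.

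Let $c$ be the least value of $\alpha$ in $H$. Put $i=1$ if $c$ is odd and $i=2$ otherwise, and solve $H'=H\setminus\Attr_i(\alpha^{-1}(c))$. If the opponent of Player~$i$ wins from some states of $H'$, they form a suitable set $X$. Otherwise let $\sigma$ be the following strategy of Player~$i$: play a winning strategy (steady if $i=2$) while in $H'$, and force a visit to priority $c$ once outside $H'$. If $i=1$, restarting $\sigma$ after each such visit wins from all of $H$.

If $i=2$, call the core procedure. A state that it returns is winning for Player~1. Suppose instead that Player~2 dominates $H$. We show that he wins everywhere by playing in rounds. In round $k$, starting at time $t$, he first uses his dominating strategy for $x=\lceil(W+\epsilon)t\rceil+kW$ until the promised prefix $\pi$ appears. He then uses $\sigma$ until priority $c$ is visited.

A completed round $k$ has length at least $k$, so this strategy is steady by Lemma~\ref{lem:concat}. If a first phase never ends, the play violates $\Par(\gamma)$ and hence satisfies $\Par(\alpha)$. If a second phase never ends, Player~2 wins inside $H'$. Otherwise priority $c$ occurs infinitely often, and at the end of each first phase some dimension of $p$ has average at most $-\epsilon$. Player~2 wins in all three cases.

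One recursive call has fewer priorities and the other has fewer states, which gives the bound.
\qed\end{proof}

\begin{corollary}\label{cor:multi}
Games with objective $\Par(\alpha)\cap\Mean(w)$ in dimension $m\ge1$ can be solved in time $n^{O(d)}(mnW)^{O(m^2)}$. Winning strategies for this objective can be chosen steady for the drawdown of $w$.
\end{corollary}

\begin{proof}
Give the objective to Player~2, and set $q=w$, $p=-1$ and $\gamma=0$. Then $\Omega=\Mean(w)$. By Theorem~\ref{thm:known}(1), we get a core procedure if Player~2 dominates every subgame in which he wins $\Omega$ everywhere.

In such a subgame, Theorem~\ref{thm:known}(2) gives a finite-memory strategy for each $k$. All reachable cycles in its product with the game have mean at least $-1/k$. So, for some integer $C_k\ge1$, all infixes of length $t$ of its outcomes have weight at least $-C_k-t/k$. For $k=1,2,\dots$, play the $k$th strategy during $kC_{k+1}$ steps. A prefix of length $t$ with $t_k$ steps in phase $k$ has drawdown at most $C_1+2\sum_kt_k/k=o(t)$. This gives domination with $\epsilon=1/2$.
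\qed\end{proof}

\begin{proposition}\label{prop:zero}
If $ag=0$, there is a core procedure running in time $n^{O(d)}(mnW)^{O(m^2)}$, where $m=\max(1,a,g)$.
\end{proposition}

\begin{proof}
If $g=0$, then $\Omega=\Par(\gamma+1)\cap\Mean(q)$, and Corollary~\ref{cor:multi} applies directly (with a zero weight if $a=0$ too).

If $a=0$, solve $\Par(\gamma)\cap\Mean(p)$ for Player~1. If he wins nowhere, take $\tau$ from Theorem~\ref{thm:known}(3). For an outcome $\rho\in\Par(\gamma)$, the convex hull in Lemma~\ref{lem:cycles} is compact and misses the nonnegative orthant. There are finitely many such hulls, so for some $\epsilon>0$ each of their points has a coordinate at most $-2\epsilon$. Cycle decomposition gives $\min_ip_i(\rho(t))\le-2\epsilon t+O(1)$ on each such outcome. Steadiness is vacuous, so Player~2 dominates.
\qed\end{proof}

\subsection{Reduction to an exchange-rate game}

\begin{proposition}\label{prop:one}
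If $a=g=1$, there is a core procedure for the deficit running in time $(nW)^{O(d)}$.
\end{proposition}

Fix a subgame $H$, and put $N=6n(d+1)$ and $M=NW$. Let $0=\lambda_0<\dots<\lambda_{K-1}=M$ list the fractions with numerator in $\{0,\dots,M\}$ and denominator in $\{1,\dots,M\}$. Let $\lambda_K=M+1$. With $b_j$ the denominator of $\lambda_j$, define the integer edge weights
\[
L_j=b_j\,(p-\lambda_jq)\quad(0\le j\le K),\qquad L_{K+1}=-Nq-1 .
\]
The game $\Gamma$ extends $H$ with a \emph{level} $j\in\{0,\dots,K\}$ and a bit telling whether a \emph{request} is pending. Intuitively, at level $j$ Player~1 claims that the accumulated weights satisfy $p\ge\lambda_jq$ up to a sublinear error. Plays start at level $K$ with no request. A round has three steps.
\begin{enumerate}
\item Player~1 may do one of the following: file a request, withdraw the pending request, or lower a positive level by one. Lowering cancels any request.
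\item If a request is pending and $j<K$, Player~2 may grant it. The level becomes $j+1$ and the request disappears.
\item The owner of the current state of $H$ chooses an edge $e$ of $H$.
\end{enumerate}

The parity condition of $\Gamma$ says that the play of $H$ satisfies $\Par(\gamma)$ or some request stays pending forever. To express it, store the least priority met while a request is pending. At the next step~3 without a request, emit the minimum of the stored and the current priority and clear the store. All other states get a large even priority. Thus $\Gamma$ has at most $N$ states per level and $d+1$ priorities.

Weights in $\Gamma$ have two dimensions. Step~3 at level $j$ has weight $(L_j(e),L_{j+1}(e))$ if a request is pending, and $(L_j(e),0)$ otherwise. A change of level has weight $(B,B)$, a withdrawal has weight $(0,B)$, and other edges have weight zero. Here $B$ is the number of states of $\Gamma$ times $\max_{j,e}|L_j(e)|$. Player~1 must satisfy the parity condition and both mean-payoff conditions.

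\begin{lemma}\label{lem:sound}
If Player~1 wins $\Gamma$ starting from a state $s$ of $H$, then he wins against $\Omega$ from $s$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:multi}, he has a winning strategy under which all infixes of the first $t$ rounds have weight at least $-f(t)$. Here $f(t)=o(t)$ is nondecreasing, and we may take it unbounded. He plays in $H$ by simulating $\Gamma$. On behalf of Player~2, he grants a request at level $j<K$ as soon as the play $\rho$ of $H$ satisfies $L_{j+1}(\rho(t))\ge-2f(t)$.

We may assume $\rho\in\Mean(q)$. So $q(\rho(t))\ge-h(t)$ for a nonnegative nondecreasing $h(t)=o(t)$.

Suppose that a request stays pending forever at level $j$. Then $L_{j+1}(\rho(t))\ge-f(t)-O(1)$. For $j<K$ this eventually triggers a grant, and for $j=K$ it contradicts $\rho\in\Mean(q)$. So no such request exists, and $\rho\in\Par(\gamma)$.

Now fix $t$, and follow the accumulated value of $p-\lambda_jq$, where $j$ is the current level. It is at least $-2f(t)$ after the last grant before time $t$, or at time $0$ if there was none. The remaining period consists of at most $K+1$ stretches of constant level, and each lowers the value by at most $f(t)$. Passing from level $j$ to $j-1$ lowers it by at most $(\lambda_j-\lambda_{j-1})h(t)$. Finally $\lambda_jq(\rho(t))\ge-\lambda_jh(t)$. Altogether
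\[
p(\rho(t))\ge-(K+3)f(t)-\lambda_Kh(t),
\]
so $\rho\in\Mean(p)$.
\qed\end{proof}

\begin{lemma}\label{lem:complete}
If Player~1 wins $\Gamma$ from no state of $H$, then Player~2 dominates $H$.
\end{lemma}

\begin{proof}
Let $\tau$ be a memoryless winning strategy of Player~2 in $\Gamma$. For $j<K$ put $\mu_j=(\lambda_j+\lambda_{j+1})/2$.

\smallskip\noindent\emph{Cycles.}
Consider a simple cycle of $\Gamma$ within one level. We identify it with its projection $C$ on $H$, which has between $1$ and $N$ edges. The affine function $\lambda\mapsto p(C)-\lambda q(C)$ either vanishes identically or has no root strictly between two consecutive rates. So if it is negative at $\lambda_j$ or at $\lambda_{j+1}$, it is negative at $\mu_j$. Choose $0<\epsilon<1/N$ so small that all these negative values at the points $\mu_j$ are at most $-\epsilon N$. Define the edge weights
\[
\varphi_j=(p+\epsilon)/\mu_j-q\quad(j<K),\qquad\varphi_K=-q .
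\]
A simple cycle $C$ within level $j$ has the following properties.
\begin{itemize}
\item[(i)] If $L_j(C)<0$, then $\varphi_{j-1}(C)\le0$ when $j>0$, and $p(C)+\epsilon|C|<0$ when $j=0$.
\item[(ii)] If the weight of $C$ in $\Gamma$ is not $\ge(0,0)$, then $\varphi_j(C)\le0$.
\end{itemize}
Property (i) follows from the choice of $\epsilon$. For (ii), a cycle with negative second weight contains no withdrawal, by the choice of $B$, so a request is pending all along it. Hence the hypothesis gives $L_j(C)<0$ or $L_{j+1}(C)<0$. For $j<K$ we conclude by the choice of $\epsilon$. For $j=K$, either inequality excludes $q(C)\le-1$.

\smallskip\noindent\emph{The strategy.}
Given $x$, define along the play $\rho$ of $H$
\[
\hat p_t=x+p(\rho(t))+\epsilon t,\qquad \hat q_t=q(\rho(t))+\sqrt t,\qquad
\Phi_j(t)=\hat p_t/\mu_j-\hat q_t\ \ (j<K),\qquad\Phi_K(t)=-\hat q_t .
\]
Player~2 has reached his goal when $\hat p_t\le0$. Until then $\Phi_0\ge\dots\ge\Phi_K$. He simulates $\Gamma$ using $\tau$, and plays step~1 on behalf of Player~1 as follows. At level $j$, if $j>0$ and $\Phi_{j-1}\le0$, he lowers the level. Otherwise he arranges that a request is pending exactly when $\Phi_j>0$.

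\smallskip\noindent\emph{Steadiness.}
Let $\Delta=(N+1)\max_{j,e}|\varphi_j(e)|$. A reachable cycle compatible with $\tau$ on which a request stays pending satisfies the parity condition when repeated. Its weight is therefore not $\ge(0,0)$, and (ii) applies. Hence $\Phi_j$ increases by at most $\Delta$ over one move followed by a period in which a request stays pending at level $j$.

We claim that $\Phi_j\le(j+1)\Delta$ at level $j$, as long as $\hat p_t>0$. The level is entered with $\Phi_j\le j\Delta$. This is clear initially and after a lowering. After a grant it follows from $\Phi_j\le\Phi_{j-1}$, by induction on time. After the first move at this level, a request is pending whenever $\Phi_j>0$. The claim follows by going back to the entry or to the last time with $\Phi_j\le0$, whichever is later.

Thus $q(\rho(t))\ge-\sqrt t-(K+1)\Delta-W$ up to and including the time at which the goal is reached. This bound does not depend on $x$.

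\smallskip\noindent\emph{Progress.}
Suppose that the goal is never reached and that $\rho\in\Par(\gamma)$. By Lemma~\ref{lem:cycles}, no recurrent simple cycle of the simulated play has weight $\ge(0,0)$. A simple cycle through a change of level would have such a weight, so the level is eventually a constant $j$. By (ii) and the term $\sqrt t$, we get $\Phi_j\to-\infty$. So eventually no request is pending, and all recurrent simple cycles have $L_j(C)<0$. If $j>0$, then (i) gives $\Phi_{j-1}\to-\infty$, and the level is lowered. If $j=0$, then (i) gives $\hat p_t\to-\infty$. Both are contradictions.
\qed\end{proof}

\begin{proof}[of Proposition~\ref{prop:one}]
The size and the weights of $\Gamma$ are polynomial in $n$ and $W$. Solve $\Gamma$ by Corollary~\ref{cor:multi}, and apply Lemmas~\ref{lem:sound} and~\ref{lem:complete}.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, item 1]
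Replacing $\phi_G$ by $\phi_A\to\phi_G$ gives an equivalent specification. Take the product of deterministic parity automata for $\phi_A$ and $\phi_A\to\phi_G$, with priorities $\alpha$ and $\gamma$. As in~\cite{BBFR}, split each transition into a choice of outputs by Player~1 and a choice of inputs by Player~2. Label the second edge with the weight of the letter minus the threshold, clearing denominators in each dimension. Keep only the reachable states. Every word satisfies $\phi_A$ or $\phi_A\to\phi_G$, so this is an assume-guarantee game. Player~1 wins it iff the specification is realizable.

Here $n$ is doubly exponential in the input size, and $d$ and $W$ are singly exponential. Propositions~\ref{prop:rec}, \ref{prop:zero} and~\ref{prop:one} thus give doubly exponential time. Hardness is inherited from LTL realizability, by taking all weights and thresholds zero.
\qed\end{proof}

\section{Lower bounds for multi-dimensional weights}\label{sec:lower}

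Fix $a,g\ge1$. A \emph{B\"uchi game of type $(a,g)$} is a game with an initial state, weights $q,p$ of dimensions $a,g$, and some marked states. Player~1 wins a play if it is outside $\Mean(q)$, or if it is in $\Mean(p)$ and visits marked states infinitely often.

\subsection{From games to specifications}

\begin{lemma}\label{lem:ltl}
Solving B\"uchi games of type $(a,g)$ reduces effectively to realizability for type $(a,g)$. If these games, with weights in unary, are ExpTime-hard under logarithmic-space reductions, then realizability for type $(a,g)$ is 3ExpTime-hard.
\end{lemma}

\begin{proof}
A game can be run by a fixed Turing machine whose binary branchings are assigned to the players. It stores the current state, lets the owner choose an edge, and emits its weight as a sequence of vectors in $\{-1,0,1\}^{a+g}$ attached to control states. It enters a marked control state when the new state is marked. For a given game, the number of steps per edge is bounded. Since the thresholds are zero, the winner is unchanged.

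For the second statement, pad the inputs of a 3ExpTime language to doubly exponential length, obtaining a language in ExpTime. The machine recomputes the bits of the corresponding game when it needs them. It then uses $2^k$ cells, with $k$ polynomial in the length of the unpadded input. For both statements it thus suffices to encode such a machine by a specification of size polynomial in $k$ and the input length.

We adapt the standard encoding of~\cite{VS,Rosner}. Player~$O$ writes successive configurations, each cell preceded by its $k$-bit address. Between configurations both players emit a bit, and the owner's bit selects the transition. An LTL formula $\mathit{Fmt}$ of polynomial size describes the format, the address counter and the initial configuration.

Player~$I$ has a signal $\mathit{flag}$. The formula $\mathit{Err}$ says that it is raised exactly once, at the end of a cell whose content disagrees with the branching bits and the three cells around the same address in the preceding configuration. This formula has polynomial size, since the flagged position is unique and addresses can be compared bit by bit.

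For each dimension Player~$I$ also has two signals, of weights $1$ and $-1$. All other weights, and all thresholds, are zero. The formula $\mathit{Copy}$ says that, as long as the flag has not been raised, these signals give the weight of the control state whenever one is written, and zero at other times. Put
\[
\phi_A=\mathit{Copy}\wedge\bigl(\Diamond\mathit{flag}\to(\neg\mathit{Fmt}\vee\mathit{Err})\bigr),\qquad
\phi_G=\Box\neg\mathit{flag}\wedge\Box\Diamond\mathit{marked}.
\]
If Player~$O$ writes a correct computation, a flag or a wrong weight falsifies $\phi_A$. If he does not, Player~$I$ flags the first error and emits weight zero forever. Then the assumption holds and the guarantee fails. So both players must follow the machine, and the specification is realizable iff Player~1 wins.
\qed\end{proof}

\subsection{Budget games}

A \emph{budget game} of dimension $r$ is played on a finite graph of nodes, together with a point $z=(x,y)\in\mathbb R^r\times\mathbb R$. It has an initial node, a rational initial point $z^0$, and an integer $R$. The \emph{box} is the set $\|z\|<R$, for the maximum norm. There are three kinds of nodes.
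\begin{itemize}
\item At a \emph{choice}, the owner of the node selects a successor.
\item A \emph{move} has a rational direction $\mathbf d\ne0$, a successor and an \emph{escape} node. Player~1 names a real amount $\theta\ge0$. Player~2 either continues at the successor with the point $z+\theta\mathbf d$, or continues at the escape with $z+\theta'\mathbf d$, for an amount $\theta'\in[0,\theta]$ of his choice.
\item A \emph{test} is an inequality $y\ge h(x)$ with $h$ rational and affine. It ends the play, and is passed or failed.
\end{itemize}
The game is \emph{positive} if, for every $k$, Player~1 can force a passed test or a total travelled amount of at least $k$. It is \emph{negative} if Player~2 can force a failed test. In both definitions this must happen inside the box and within a bounded number of steps, where the bound may depend on $k$.

\begin{proposition}\label{prop:transfer}
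Let $a+g=r+2$. From a budget game of dimension $r$ one can construct a B\"uchi game of type $(a,g)$ that is won by Player~1 if the budget game is positive, and by Player~2 if it is negative. With all numerators, denominators and weights in unary, the construction uses logarithmic space.
\end{proposition}

\begin{proof}
Add the test $y\ge R+2$, called \emph{resignation}. Write weight vectors as $u=(p,-q)\in\mathbb R^{g+a}$. Let $\mathbf 1=(1,\dots,1)$, and let $e_0$ consist of $g$ entries $a$ followed by $a$ entries $-g$. Extend $e_0$ to a basis $e_0,\dots,e_r$ of $\mathbf 1^\perp$ made of integer vectors. We represent $z=(x,y)$ by
\[
\iota(z)=Ae_0+x_1e_1+\dots+x_re_r+(y/B)\,\mathbf 1 .
\]
For each test there is a rational vector $\kappa$ with $\kappa\cdot\iota(z)=y-h(x)$ for all $z$. It equals $\frac B{a+g}\mathbf 1$ plus a vector bounded independently of $A,B\ge1$. Choose the integer $B$ so that all these vectors have positive entries. Then choose the integer $A$ so that $\iota(z)$ has $p\ge1$ and $q\ge1$ whenever $\|z\|\le R+1$.

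\smallskip\noindent\emph{The game.}
It is played in rounds of three parts. Below, $D$ denotes a positive integer that clears denominators. It is chosen separately for each gadget, so all weights are polynomially bounded. Unspecified weights are zero.
\begin{enumerate}
\item \emph{Reset.} Player~1, and then Player~2, repeats a loop of weight $D\iota(z^0)$ as often as he likes. Let $s\,\iota(z^0)$ be the total weight collected. All states are marked except the one carrying Player~1's loop.
\item \emph{Simulation.} The players follow the graph of the budget game, and Player~1 may resign before each node. A move becomes a cycle of weight $D(\iota(\mathbf d)-\iota(0))$, which Player~1 traverses as often as he likes. Player~2 may escape before the first traversal and after each one. A traversal stands for the amount $D/s$, so the weight collected in the round is $s\,\iota(z)$ for the current point $z$.
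\item \emph{Settlement.} At a test with vector $\kappa$, Player~2 repeatedly either starts a new round or selects $j\le a$. In the latter case Player~1 selects $i\le g$. Then $p_i$ decreases by $D/\kappa_i$ and $q_j$ decreases by $D/\kappa_{g+j}$. This preserves $\kappa\cdot u$.
\end{enumerate}
From now on $u,p,q$ denote the weights accumulated since the start of the play, and $t$ denotes the time. Implied constants depend only on the game.

\smallskip\noindent\emph{Positive games.}
Let $N_k$ bound the number of steps of Player~1's strategy for the amount $k$. In round $k$, starting at time $t_k$, he loops until $s\ge k(t_k+N_k)$. He then follows that strategy, rounding numbers of traversals up. If the travelled amount reaches $k$, he resigns. During the simulation $u=s\,\iota(z^*)+O(s/k)$, where $z^*$ is the point of the exact play. Hence $p\ge-O(t/k)$.

Moreover $\kappa\cdot u\ge-O(t/k)$ during the settlement. This is clear after a passed test. After resignation it holds because $u=O(s)$ on entry, while $t$ is at least proportional to $ks$.

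In the settlement Player~1 always selects a largest $p_i$. A coordinate that he has not selected is still at least $-O(t/k)$. A coordinate that he has selected is within $O(1)$ of the largest one, and so it is at least
\[
\frac{\sum_{i\le g}\kappa_ip_i}{\sum_{i\le g}\kappa_i}-O(1)\ \ge\ \frac{\sum_{j\le a}\kappa_{g+j}q_j}{\sum_{i\le g}\kappa_i}-O(t/k).
\]
Resets only increase $p$. So if there are infinitely many rounds, $q\ge-o(t)$ implies $p\ge-o(t)$, and Player~1 wins. Otherwise Player~2 stays forever in his reset loop, where the guarantee holds, or in a settlement, where the assumption fails.

\smallskip\noindent\emph{Negative games.}
Let $k$ bound the number of steps that Player~2 needs. Restrict amounts to $[0,\Theta]$, where $\Theta\|\mathbf d\|\ge2R+2$ for all directions. Score a finite play by the maximum of two numbers: the largest value of $\|z\|-R$ along it, and the value of $y-h(x)$ at its test ($0$ if there is no test). Consider the minimax score from a node and a point, with at most $k$ steps left. Since plays can be translated, this value is Lipschitz in the point. Since amounts range over compact intervals, Player~1 attains it. So the initial value is at most $-2\delta$, for some $0<\delta\le1$.

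In a round starting at time $t_0$, Player~2 loops until $s\ge c_0(t_0+1)$, for a large constant $c_0$. At his choices he minimizes the value. In a move entered with value $\eta<0$, he escapes at the first opportunity where the escape has value at most $\eta+c/s$. Here $c/s$ bounds the change of a value over one traversal.

As long as he declines to escape, no point of the segment travelled so far has escape value at most $\eta$. The successor then has value at most $\eta$ at the current point, which therefore lies in the box. In particular the amount stays below $\Theta$. For large $c_0$, the simulation thus keeps $\|z\|\le R+1$ and ends after $O(s)$ steps at a test with $y-h(x)\le-\delta$. This also holds if Player~1 resigns. Throughout, $q\ge s-O(t_0)\ge0$, and at the end $\kappa\cdot u\le-\delta s/2$.

In the settlement he decreases each $q_j$ as long as it stays nonnegative, and then starts a new round. At that moment $q=O(1)$, so $\sum_{i\le g}\kappa_ip_i\le-\delta s/2+O(1)$, while $t=O(s)$. Hence $q$ is never negative, and each completed round brings the average of some $p_i$ below a fixed negative constant. A round is completed unless Player~1 stays forever in the unmarked state. So Player~2 wins.
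\qed\end{proof}

\subsection{Three weights}

We start from the following problem, a variant of the powering problem of~\cite{BKNPS}.

\begin{lemma}\label{lem:iterate}
Fix a language in ExpTime. From an input word one can compute in logarithmic space a number $n\ge2$ in unary, a vector $v$ with entries in $\{-1,0,1\}$, and a map $F$ with the following properties. Each coordinate $F_i(u)$ is the maximum or the minimum of two expressions of the form $(u_j+u_k)/4$. For all $t\ge2^n$, the first coordinate of $F^t(v)$ is zero if the word is in the language, and positive otherwise.
\end{lemma}

\begin{proof}
Take a deterministic machine with two binary stacks, initially empty, and with the input word built into its control. It loops once it has halted. Encode the control state by variables in $\{0,1\}$, and a stack $b_1b_2\cdots$ by $s=\sum_j(2b_j+1)4^{-j}\in[0,1]$, as in~\cite{SS}. The top bit is $b=\min(1,\max(0,4s-2))$, an empty stack being read as $0$. Popping gives $\max(0,4s-2b-1)$, and pushing $b'$ gives $(s+2b'+1)/4$. Boolean operations are $\min$, $\max$ and $1-x$. Exclusive Boolean flags $f_l$ select among candidates $s_l\in[0,1]$ through $\max_l\min(f_l,s_l)$.

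Keep the constant $1$ as a further variable. Then four times the next configuration vector is computed by a circuit with gates $+,-,\max,\min$. This circuit is positively homogeneous. Remove subtraction by storing each value together with its opposite. Arrange the gates in $\ell$ cyclic layers, each reading only the previous one, so that layer $0$ holds the variables. Divide every gate by $4$. With an extra coordinate that is always zero, all gates have the required form. Let $F$ update them simultaneously.

Let $v$ hold the initial configuration in layer $0$, and zeros elsewhere. After $t$ applications of $F$, only layer $t\bmod\ell$ can be nonzero. For $t=\ell t'$ it holds a positive multiple of the configuration after $t'$ steps. Finally add a first coordinate, initially $0$, with $F_1(u)=\max(u_1,u_{\mathit{reject}})/4$. Choose $n$ so that $2^n$ exceeds $\ell$ times the running time.
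\qed\end{proof}

We build a budget game with $r=1$. Put $K=R=20n$. At every move Player~2 can escape to the \emph{floor} test $y\ge-8n$.

\paragraph{The clock --}
For $0\le i\le n$, let $h_i=8n-4i$ and $\beta_i=(h_i+4)/(2n)>2$. We define nodes $\Grid_i(k)$ and $\Cone(k)$ for the residues $k$ modulo $K$.
\begin{itemize}
\item At $\Grid_0(k)$, Player~1 picks $m\equiv k$ with $|m|\le K$. Player~2 picks one of the two tests $y+h_0\ge\pm\beta_0(x-m)$.
\item At $\Grid_{i+1}(k)$, Player~1 picks $k'\equiv k$ in $\{0,\dots,2K-1\}$. Let $e\in\{2n,2n+1\}$ have the parity of $k'$. Player~2 picks $b\in\{-1,1\}$. Player~1 moves along $(be,-h_i-4)$, and the play goes to $\Grid_i((k'+be)/2)$.
\item At $\Cone(k)$, Player~1 moves along $(1,-2)$ and then along $(-1,-2)$, and the play goes to $\Grid_n(k)$.
\end{itemize}

\begin{lemma}\label{lem:clock}
Consider $\Cone(k)$ at the point $2^{-n}(x,y)$, and the inequality
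\begin{equation}\label{eq:cone}
y\ge2|x-m|-4n .
\end{equation}
If \eqref{eq:cone} holds for some $m\equiv k$ with $|m|\le2^n+K$, then Player~1 can force a passed test. If $y\le8n$ and \eqref{eq:cone} fails for all $m\equiv k$, then Player~2 can force a failed test.
\end{lemma}

\begin{proof}
In the first case Player~1 moves to $2^{-n}(m,-h_n)$. At $\Grid_{i+1}$ and the point $2^{-i-1}(m,-h_{i+1})$, he picks $k'=m\bmod2K$ and the amount $2^{-i-1}$. This leads to $2^{-i}((m+be)/2,-h_i)$. The abscissa starts with absolute value at most $5n+1$ and changes by at most $2n+1$ in total. So he passes the tests of $\Grid_0$, and he never goes below the floor.

For the second case we prove the following by induction on $i$, in unscaled coordinates. If $y\le8n2^{-i}$ and Player~2 cannot force a failed test from $\Grid_i(k)$ at $(x,y)$, then
\[
y+h_i2^{-i}\ge\beta_i\,|x-m2^{-i}|\qquad\text{for some }m\equiv k .
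\]
This is clear for $i=0$. At $\Grid_{i+1}(k)$, take Player~1's winning choice of $k'$. His move lowers $y$ by $\beta=(h_i+4)/e$ per unit of horizontal distance. Since $h_i\le8n$, we have $\beta_{i+1}\le\beta\le\beta_i$. For each $b$, the induction hypothesis and the triangle inequality give $m_b\equiv(k'+be)/2$ with
\[
y+h_i2^{-i}\ge\beta\,|x-m_b2^{-i}| .
\]
The left side is at most $16n2^{-i}$ and $\beta>2$, so $|m_1-m_{-1}|\le16n$. As $m_1-m_{-1}\equiv e\pmod K$ and $16n+e<K$, we get $m_1-m_{-1}=e$. Put $m=m_1+m_{-1}$, so that $m\equiv k$. The larger of the two distances $|x-m_b2^{-i}|$ is $|x-m2^{-i-1}|+e2^{-i-1}$. Since $2h_i-\beta e=h_{i+1}$, the claim follows for $i+1$.

The two moves of $\Cone(k)$ lower $y$ by at least twice the horizontal displacement. With the claim for $i=n$, this proves the lemma.
\qed\end{proof}

\paragraph{The computation --}
From now on we measure both coordinates in units of $2^{-n}$. This does not affect directions or the tests $y\ge\pm x$. For $m\ge-K/2$, put $v^m=2F^{m+K/2}(v)$. All its entries lie in $[-2,2]$.

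At the node $\Val(i,m)$, Player~1 claims that $y\ge v^m_i$. The graph stores only $m\bmod K$, but our analysis follows the integer $m$. The game starts at $\Val(1,2^n)$ with the point $(2^n,0)$, which is $(1,0)$ in the original units. A \emph{slide} along $\mathbf d$ is a move along $\mathbf d$ or $-\mathbf d$, as Player~1 prefers, during which Player~2 may also escape to $\Cone(m)$. From $\Val(i,m)$ the play proceeds as follows.
\begin{enumerate}
\item If $m\equiv-K/2$, Player~1 declares ``last'' or ``not last''. Player~2 may answer with the test $y\ge x$ in the first case, and $y\ge-x$ in the second. After an unchallenged ``last'', Player~1 slides along $(1,0)$, Player~2 picks $b\in\{-1,1\}$, and the play goes to $\Cone(m-b(2n+v_i))$. Otherwise, unless a test was called, it continues with step~2.
\item One of the two expressions of $F_i$ is selected, by Player~2 for a maximum and by Player~1 for a minimum. Let $j(1)$ and $j(-1)$ be its two indices.
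\item Player~1 moves along $(0,-1)$ and then slides along $(1,0)$.
\item Player~2 picks $b\in\{-1,1\}$, and Player~1 slides along $(1,b)$.
\item Player~2 chooses between $\Cone(m-2nb)$ and $\Val(j(b),m-1)$.
\end{enumerate}

\begin{lemma}\label{lem:compute}
This budget game is positive if $v_1^{2^n}=0$, and negative if $v_1^{2^n}>0$.
\end{lemma}

\begin{proof}
Write $\xi=x-m$ and $u_b=v^{m-1}_{j(b)}$.

In the first case, Player~1 declares truthfully and enters every node $\Val(i,m)$ with $|\xi|\le2$ and $v^m_i\le y\le2$. After ``last'' he slides to $\xi=0$, where the required inequality~\eqref{eq:cone} reads $y\ge2v_i=v_i^m$. In step~2 he ensures $y\ge(u_1+u_{-1})/4$. In step~3 he goes to
\[
y=(u_1+u_{-1})/4,\qquad\xi=(u_{-1}-u_1)/4,
\]
so that $y-b\xi=u_b/2$ for both $b$. In step~4 he slides to $y=u_b$, $b\xi=u_b/2$. Then~\eqref{eq:cone} holds for $m-2nb$, and the invariant holds for $\Val(j(b),m-1)$. During all slides $|\xi|\le2$ and $y\ge-2$, so~\eqref{eq:cone} holds for $m$. By Lemma~\ref{lem:clock}, every play ends with a passed test.

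In the second case, Player~2 ensures that every node $\Val(i,m)$ is entered with $|\xi|\le4n+4$ and $y<v_i^m$. During a slide he escapes to $\Cone(m)$ as soon as $|\xi|\ge4n+3$. His choices below keep $y<|\xi|+2\le8n$, so~\eqref{eq:cone} fails for $m$ at such an escape. Whenever he selects a node $\Cone(m')$, the integer $m'$ is within $6n+5\le K/2$ of $x$. No congruent integer is closer. By Lemma~\ref{lem:clock}, it is therefore enough that~\eqref{eq:cone} fails for $m'$ itself.

At a declaration, $x<-2$ if $m=-K/2$, and $x>2$ otherwise. Since $y<2$, he can refute a false one. After a true ``last'' he picks $b$ with $b\xi\ge0$. Then~\eqref{eq:cone} would imply $y\ge2v_i=v_i^m$, which is false.

In step~2 he ensures $y<(u_1+u_{-1})/4$, and step~3 preserves this. So in step~4 he can pick $b$ with $y-b\xi<u_b/2$, and the slide preserves this inequality. If afterwards $y<u_b$, he continues to $\Val(j(b),m-1)$. Otherwise
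\[
y\le2y-u_b<2b\xi\le2|\xi+2nb|-4n,
\]
and he goes to $\Cone(m-2nb)$.

In both cases the number of steps is bounded, since $m$ decreases and stays at least $-K/2$. It remains to check the box, in the original units. Player~2 also escapes to the floor whenever $y$ reaches $-8n-1$. Outside the clock we then have $|x|\le4n+2$ and $-8n-1\le y\le2n$. Inside the clock, $x$ changes by at most half the decrease of $y$. So all plays stay in the box.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, item 2]
Here $a+g=3$. The budget game above is computable in logarithmic space. In the original units, all its numerators and denominators are polynomial in $n$. By Lemmas~\ref{lem:iterate} and~\ref{lem:compute} and Proposition~\ref{prop:transfer}, B\"uchi games of type $(a,g)$ with unary weights are ExpTime-hard under logarithmic-space reductions. Apply Lemma~\ref{lem:ltl}.
\qed\end{proof}

\subsection{Four weights}

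\begin{proof}[of Theorem~\ref{thm:main}, item 3]
Dimensions with zero weights can be added freely, so it suffices to treat the types $(1,3)$, $(2,2)$ and $(3,1)$. Take a deterministic two-counter machine whose counters start at zero. We construct a budget game with $r=2$ that is negative if the machine halts and positive otherwise. Proposition~\ref{prop:transfer} and Lemma~\ref{lem:ltl} then give undecidability.

The coordinate $y$ is always $0$ and we omit it. Tests are thus arbitrary non-strict rational affine inequalities in $(x_1,x_2)$. To \emph{require} a condition means that Player~2 may either test one of its inequalities or let the play continue. At each move he may escape to a test $\pm x_k\le3$. We take $R=5$ and use two gadgets.
\begin{itemize}
\item \emph{Multiply by $c$.} Move along $(-1,c)$ and require $x_1=0$. Then move along $(1,-1)$ and require $x_2=0$ and $x_1\le1$.
\item \emph{Tick.} Move along $(0,1)$ and require $x_2=1$. Then move along $(0,-1)$ and require $x_2=0$.
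\end{itemize}
From $(x_1,0)$, the requirements determine all the amounts. The first gadget leads to $(cx_1,0)$. The second returns to $(x_1,0)$ after a travelled amount of $2$.

Counter values $c_1,c_2$ are represented by the point $(2^{-c_1}3^{-c_2},0)$. Every instruction starts with a tick. An increment is a multiplication by $1/2$ or $1/3$. At a zero test of $c_1$, Player~1 chooses the branch, and in the nonzero branch he multiplies by $2$ to decrement. Player~2 then continues or demands an \emph{audit}. In an audit Player~1 multiplies as often as he likes: by $3$ in the zero branch, and by $2$ or $3$ in the other. Afterwards Player~2 picks one of the tests $x_1\le1$ and $x_1\ge1$. By unique factorization, Player~1 can pass the audit iff he chose the correct branch. The counter $c_2$ is treated symmetrically. The halting instruction is the test $0\ge1$.

If the machine does not halt, Player~1 simulates it exactly. Any audit during the first $k$ instructions is passed within a bounded number of steps, and $k$ ticks travel an amount of at least $k$. So the game is positive.

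If the machine halts, Player~2 tests the first violated requirement, and escapes if a coordinate reaches absolute value $4$. He audits the first wrong branch. This audit has bounded length, since each multiplication at least doubles $x_1$ and $x_1\le1$ is required. If none of this happens, the halting instruction is reached. So the game is negative.
\qed\end{proof}

\end{document}
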